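\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thmBLS}{Theorem (Beniamini, Linial and Shraibman)}
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{openq}{Open Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cay}{Cay}

\title{The Rank-Ramsey Problem and Sum-Free Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank-Ramsey graphs combine a small clique number with a low real rank of the matrix $A_G+I$.
The main theorem of Beniamini, Linial and Shraibman provides such graphs whose clique number is
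bounded and whose rank is polynomially smaller than their order.

We prove this theorem by writing down one sum-free subset of $\FF_2^{4k}$. Its Cayley graph is
triangle-free, and a one-line character sum shows that almost all of its eigenvalues equal
$(-1)^3$. This also recovers the recent bound $\OO(n^{3/4})$ of Lu, Wu and Zhou.
Changing one ingredient of the construction gives rank $\OO(n^{2/3+\varepsilon})$ with
\emph{bounded} clique number. That implies the second construction theorem of Beniamini,
Linial and Shraibman, in which the clique number is logarithmic.
\end{abstract}

\section{Introduction}

Following Beniamini, Linial and Shraibman \cite{BLS}, we say that a graph $G$ is
\emph{Rank-Ramsey} when it has no large clique, and yet its \emph{complement rank},
$\rank(A_G+I)$, is low.\footnote{Here $A_G$ is the adjacency matrix, and ranks are over $\RR$
unless stated otherwise. The name reflects the identity $A_{\overline G}=J-(A_G+I)$, where $J$
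is the all-ones matrix.}
An independent set of $G$ spans an identity submatrix of $A_G+I$, so this is a strengthening of
the usual Ramsey property.

Interest in these graphs comes from the log-rank conjecture of Lov\'asz and Saks \cite{LS},
which in one of its forms bounds the chromatic number of a graph in terms of its rank.
If $G$ has order $n$, then $\overline G$ needs at least $n/\omega(G)$ colours, whereas its rank
is at most $\rank(A_G+I)+1$. A Rank-Ramsey graph therefore exhibits a gap between the two
parameters. The size of this gap is measured by the following function.

\begin{definition*}
$\nu_d(n)$ is the least value of $\rank(A_G+I)$ among graphs $G$ of order $n$ with
$\omega(G)\le d$.
\end{definition*}

Disjoint cliques give $\nu_d(n)\le\lceil n/d\rceil$. The difficulty is to gain a power of $n$,
and this is what Theorems 1 and 2 of \cite{BLS} achieve.

\begin{thmBLS}\leavevmode
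\begin{enumerate}
\item[(A)] $\nu_{41}(n)=\OO(n^{1-1/10000})$, and $\nu_d(n)=\OO(n^{\log_{296}232})$ for all large
enough $d$. The latter exponent is about $0.957$.
\item[(B)] If $c,\varepsilon>0$ and $c>2\left(\frac{2}{3\varepsilon}+1\right)^2$, then
$\nu_{c\log n}(n)=\widetilde\OO(n^{2/3+\varepsilon})$.
\end{enumerate}
\end{thmBLS}

The original proof of (A) builds a base graph from the Clebsch graph, takes large strong powers
of it, and samples a random subgraph. Part (B) has a separate proof, which lifts three random
graphs by a Boolean function and restricts the lift to a random set with large projections.

Recently, Lu, Wu and Zhou \cite{LWZ} proved that $\nu_2(n)=\OO(n^{3/4})$, over every coefficient
field. Theirs is the simplest earlier proof of (A) that we know. It starts from a directed graph
on the point-line flags of a plane, due to Codenotti, Pudl\'ak and Resta \cite{CPR}, and shows
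that it has no transitive triangle. Its shifted adjacency matrix is then factored through the
points and lines. Finally, an undirected graph is formed from ordered layers of flags, and its
rank is bounded using a column space common to the factored matrix and its transpose.

\paragraph{Our Results.}
We work with Cayley graphs, whose eigenvectors are known in advance. No auxiliary digraph,
matrix factorisation, amplification or random choice is needed. All that has to be done is to
name a generating set, check that it is sum-free, and evaluate one sum over it.

\begin{thm}\label{thm:one}
$\nu_2(n)=\OO(n^{3/4}\log n)$. In particular, (A) holds.
\end{thm}

The generators are triples $(x,y,z)$ of non-zero vectors, where $y$ is confined to a line through
the origin of a plane, and the position of the first $1$ in $x$ determines which line.
Each of the three coordinates contributes a factor of $-1$ to a typical eigenvalue.
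One more observation removes the logarithm (Remark~\ref{rem:log}) and gives the real-rank bound
$\OO(n^{3/4})$ of \cite{LWZ}. What is new in Theorem~\ref{thm:one} is thus the proof, and not the
bound.

Our second result uses the same generators, with the lines replaced by spaces of polynomials.

\begin{thm}\label{thm:two}
For every fixed integer $m\ge1$,
\[
   \nu_{2^m}(n)=\OO\big(n^{\frac23+\frac1{9m+3}}\log n\big).
\]
In particular, (B) holds for all $c,\varepsilon>0$.
\end{thm}

So the exponent $2/3+\varepsilon$ is already attained at bounded clique number, by explicit graphs.
We have not seen this stated elsewhere.

Several of our ingredients have earlier sources. Sorting binary vectors by their first $1$ is the
classical way to colour the edges of $K_{2^k}$ with $k$ colours and no monochromatic triangle.
The coordinate $z$ amounts to a Kronecker product with a clique, which is the device used in
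\cite{BLS} to turn the eigenvalue $1$ into $-1$. As in \cite{CPR,LWZ}, triangles are excluded
because two lines share at most one point.
Binary Cayley graphs were used to separate rank from chromatic number by Alon and Seymour
\cite{AS}, and Bamberg, Bishnoi, Ihringer and Ravi \cite{BBIR} used them to obtain triangle-free
graphs of complement rank $(1/4+o(1))n$. For rank over $\FF_2$, triangle-free Cayley graphs of
complement rank $o(n)$ were found by Barg, Schwartz and Yohananov \cite{BSY} and by Huang and
Xiang \cite{HX}. The generating sets of \cite{BSY} are close in spirit to ours, as they too are
assembled from translates of subspaces.

\subsection{Paper Organization}

Section~\ref{sect:prelim} recalls the spectrum of a binary Cayley graph, which is the only
background we use. Section~\ref{sect:sumfree} contains the construction and the whole proof of
Theorem~\ref{thm:one}. Theorem~\ref{thm:two} is proved in Section~\ref{sect:poly}, and
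Section~\ref{sect:open} lists two questions.

\section{Preliminaries}\label{sect:prelim}

\paragraph{Graphs.}
Graphs are finite and simple, and $\omega(G)$ denotes the clique number. Deleting a vertex
increases neither $\omega(G)$ nor $\rank(A_G+I)$. Hence $\nu_d(n)$ is non-decreasing in $n$.
It is clearly non-increasing in $d$.

\paragraph{Characters.}
Let $V$ be a finite vector space over $\FF_2$. Its \emph{characters} are the homomorphisms
$\chi:V\to\{\pm1\}$, and they form a basis of $\RR^V$. We say that $\chi$ is \emph{trivial} on a
subspace $U$ if it equals $1$ throughout $U$. Such characters correspond to characters of $V/U$,
so there are $|V|/|U|$ of them. Any other character takes both signs equally often on $U$, so that
\begin{equation}\label{eq:minus}
   \sum_{u\in U\setminus\{0\}}\chi(u)=-1 .
\end{equation}

\paragraph{Cayley Graphs.}
For $S\subseteq V\setminus\{0\}$, the graph $G=\Cay(V,S)$ has vertex set $V$, and $u\sim v$ when
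$u+v\in S$. It is triangle-free if $S$ is \emph{sum-free}, that is, if no three elements of $S$
add up to zero. Since $\chi(v+s)=\chi(s)\chi(v)$, each character $\chi$ is an eigenvector of
$A_G$, with eigenvalue $\sum_{s\in S}\chi(s)$. Thus $\rank(A_G+I)$ is the number of characters
whose eigenvalue is not $-1$.

\section{Rank-Ramsey Graphs from Sum-Free Sets}\label{sect:sumfree}

\subsection{Our Construction}

Let $k\ge1$, $q=2^k$ and $X=\FF_2^k$. For a non-zero $x\in X$, write $i(x)$ for the position of
its first $1$.

\begin{definition}\label{def:graph}
Given a finite vector space $Y$ over $\FF_2$ and subspaces $L_1,\dots,L_k\subseteq Y$ with $q$
elements each, let $G=\Cay(V,S)$, where $V=X\times Y\times X$ and
\[
   S=\big\{(x,y,z)\in V\ :\ x\ne0,\ \ y\in L_{i(x)}\setminus\{0\},\ \ z\ne0\big\}.
\]
\end{definition}

\subsection{The Rank and the Clique Number}

\begin{lemma}\label{lem:rank}
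$\rank(A_G+I)\le(k+2)\,|V|/q$.
\end{lemma}

\begin{proof}
Write a character of $V$ as $\chi(x,y,z)=\alpha(x)\beta(y)\gamma(z)$. Suppose that $\alpha$ and
$\gamma$ are non-trivial on $X$, and that $\beta$ is non-trivial on every $L_i$.
Applying \eqref{eq:minus} three times, from the inside out, we find that the eigenvalue of $\chi$ is
\begin{equation}\label{eq:eig}
   \sum_{x\ne0}\alpha(x)\sum_{y\in L_{i(x)}\setminus\{0\}}\beta(y)\sum_{z\ne0}\gamma(z)
   =(-1)^3=-1 .
\end{equation}
Every remaining character is trivial on one of $k+2$ fixed subspaces of size $q$, and each of
these subspaces accounts for $|V|/q$ characters.
\end{proof}

\begin{lemma}\label{lem:triangle}
If $L_i\cap L_j=\{0\}$ for all $i\ne j$, then $G$ is triangle-free.
\end{lemma}

\begin{proof}
Suppose that three elements $(x_1,y_1,z_1),(x_2,y_2,z_2),(x_3,y_3,z_3)$ of $S$ add up to zero.
Let $i$ be the first position at which one of $x_1,x_2,x_3$ has a $1$. Exactly two of them do,
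say $i(x_1)=i(x_2)=i<i(x_3)$. Then $y_3=y_1+y_2$ lies in $L_i\cap L_{i(x_3)}=\{0\}$,
contrary to $y_3\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $Y=\FF_q^2$, and let $L_1,\dots,L_k$ be any $k$ of its $q+1$ lines through the origin.
By the two lemmas, $G$ is a triangle-free graph of order $16^k$ with $\rank(A_G+I)\le(k+2)8^k$.
Rounding $n$ up to a power of $16$ gives $\nu_2(n)=\OO(n^{3/4}\log n)$. Both bounds in (A) follow,
as $\nu_d(n)\le\nu_2(n)$ for $d\ge2$, and both of their exponents exceed $3/4$.
\end{proof}

\begin{remark}\label{rem:log}
\normalfont
The factor $k+2$ in Lemma~\ref{lem:rank} can be replaced by $4$, which removes the logarithm from
both theorems. Let $U_i\subseteq X$ consist of the $2^{k-i}$ vectors whose first $i$ coordinates
vanish. The vectors with $i(x)=i$ form a coset of $U_i$. If $\alpha$ is non-trivial on $U_i$, then
it sums to zero over this coset, and the value of the sum over $L_i\setminus\{0\}$ in
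\eqref{eq:eig} is irrelevant. So \eqref{eq:eig} holds unless $\alpha$ is trivial, $\gamma$ is
trivial, or $\chi$ is trivial on some $U_i\times L_i\times\{0\}$. The number of such characters is
at most $\big(2+\sum_{i=1}^k2^{i-k}\big)|V|/q<4|V|/q$.
\end{remark}

\section{Rank-Ramsey Graphs from Polynomials}\label{sect:poly}

Lemma~\ref{lem:rank} saves a factor of about $q$ whatever the size of $Y$, so it pays to make $Y$
small. The subspaces $L_i$ must then overlap, and the next lemma bounds the resulting cliques.

\begin{lemma}\label{lem:clique}
If every $m+1$ of the subspaces $L_1,\dots,L_k$ intersect in $\{0\}$, then $\omega(G)\le2^m$.
\end{lemma}

\begin{proof}
Let $Q$ be a clique with at least two vertices. Their $x$-coordinates are distinct, so there is a
first position $i$ at which these do not all agree. The bit in position $i$ splits $Q$ into two
non-empty parts. Two vertices in opposite parts have $i(x+x')=i$, and hence $y+y'\in L_i$.
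Since both parts are non-empty, all the $y$-coordinates of $Q$ lie in a single coset of $L_i$.

If $|Q|>2^m$, we can pass to the larger part $m$ times and still be left with at least two
vertices. The $m+1$ nested cliques so obtained split at positions $i_0<i_1<\dots<i_m$.
Two vertices of the last one therefore satisfy $y+y'\in L_{i_0}\cap\dots\cap L_{i_m}=\{0\}$.
But adjacent vertices have $y\ne y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $t=2^s$ and $k=ms$, so that $q=t^m$. For all large $s$ we have $k\le t$, and we may pick
distinct $\theta_1,\dots,\theta_k\in\FF_t$. Let $Y$ be the space of polynomials of degree at most
$m$ over $\FF_t$, and put
\[
   L_i=\{f\in Y: f(\theta_i)=0\}.
\]
Then $|Y|=t^{m+1}$ and $|L_i|=t^m=q$. A non-zero $f\in Y$ has at most $m$ roots, so
Lemmas~\ref{lem:clique} and~\ref{lem:rank} give
\[
   |V|=t^{3m+1},\qquad \omega(G)\le2^m,\qquad \rank(A_G+I)\le(ms+2)\,t^{2m+1}.
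\]
Round $n$ up to a power of $2^{3m+1}$. The stated bound follows, since
$\frac{2m+1}{3m+1}=\frac23+\frac1{9m+3}$.

To deduce (B), fix $m$ with $\frac1{9m+3}<\varepsilon$. Once $n$ is large enough that
$c\log n\ge2^m$, we have $\nu_{c\log n}(n)\le\nu_{2^m}(n)=\OO(n^{2/3+\varepsilon})$.
\end{proof}

\section{Open Problems}\label{sect:open}

The best lower bound we know in the triangle-free case is $\nu_2(n)=\Omega(\sqrt{n\log n})$, which
comes from the independence number alone \cite{AKS}. Two different constructions now arrive at the
exponent $3/4$, and it is natural to ask whether it is optimal, at least for Cayley graphs.

\begin{openq}
Is there a sum-free set in a binary vector space of size $n$ whose Cayley graph has complement rank
$\OO(n^{3/4-c})$, for some constant $c>0$ and infinitely many $n$?
\end{openq}

The graphs of Definition~\ref{def:graph} cannot go below the exponent $2/3$. Indeed, for $q>2$,
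each of the $|V|/q$ characters with trivial $\gamma$ has an eigenvalue divisible by $q-1$, and hence
different from $-1$. Moreover $|V|/q\ge|V|^{2/3}$, because $|Y|\ge q$.

\begin{openq}
Is there an equally elementary family of graphs with bounded clique number and complement rank
$\OO(n^{2/3-c})$, for some constant $c>0$?
\end{openq}

\end{document}
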